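\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\mm{\mathrm m}
\newcommand\cE{\mathcal E}
\newcommand\hy{\hat y}
\newcommand\dist{\operatorname{dist}}
\newcommand\dlog{\operatorname{dlog}}

\title{Mahler measure and algebraic entropy of cluster maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterates of a cluster map are Laurent polynomials with integer coefficients. Hone conjectured that their logarithmic Mahler measures and their degrees grow at the same exponential rate. We give a counterexample in rank $4$, and we prove a corrected statement for all skew-symmetrizable cluster maps: the algebraic entropy is the maximum of the Mahler entropy and of the logarithm of the spectral radius of the map on the space of gradings. In particular, the original conjecture holds for invertible exchange matrices and for mapping classes of punctured surfaces. The proof combines the positivity of cluster variables with a lower bound for the Mahler measure of an integer polynomial having a multiple cyclotomic factor on a face.
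\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper compares an algebraic and an arithmetic measure of the complexity of the dynamical systems defined by cluster algebras. The first is the growth of the degrees of the iterates, and the second is the growth of their Mahler measures. We determine the relation between the two exponential growth rates. The results are stated in Section \ref{section_results}, and Section \ref{section_structure} describes the proof and its sources.

\subsection{Results on the entropies of cluster maps}
\label{section_results}

\subsubsection{Cluster maps}

Let $B=(b_{ij})$ be a skew-symmetrizable $N\times N$ integer matrix: there are positive integers $s_i$ with $s_ib_{ij}=-s_jb_{ji}$. We assume throughout that $B$ has no zero column, which only excludes isolated indices. We write $[a]_+=\max(a,0)$. The mutation $\mu_k$ of the seed $((x_1,\dots,x_N),B)$ \cite{FZ1} replaces $x_k$ by
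\begin{equation}\label{eq:exchange}
x_k'=\frac{P_k}{x_k}\,,\qquad
P_k\coloneqq \prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}\,.
\end{equation}
It replaces $b_{ij}$ by $-b_{ij}$ if $k\in\{i,j\}$, and by $b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ otherwise.

A \emph{mutation loop} is a finite sequence of mutations, followed by a relabelling of the indices, which takes $B$ to $\pm B$. The induced birational self-map $\varphi$ of $(\C^*)^N$ is called a \emph{cluster map}. This covers the periodicities studied by Fordy and Marsh \cite{FM} and by Nakanishi \cite{N}. For $n\in\Z$, we denote by $x_1(n),\dots,x_N(n)$ the components of $\varphi^n$. They form the cluster of a seed $t(n)$, and they are Laurent polynomials in $x_1,\dots,x_N$ with nonnegative integer coefficients \cite{FZ1,LS,GHKK}.

\subsubsection{Three entropies and Hone's conjecture}

For a nonzero Laurent polynomial $f$, let $\deg f$ be the largest absolute value of an exponent of a variable in $f$. The logarithmic Mahler measure $\mm(f)$ is the average of $\log|f|$ over the compact torus $|x_1|=\dots=|x_N|=1$. We set
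\begin{gather*}
\Delta_n\coloneqq\max_i\,\deg x_i(n)\,,\qquad
\mm_n\coloneqq\max_i\,\mm(x_i(n))\,,\\
h_n\coloneqq\max_i\,\log x_i(n)(1,\dots,1)\,.
\end{gather*}
The degree of $\varphi^n$ as a self-map of $\mathbb P^N$ is submultiplicative and lies between $\Delta_n$ and $2N\Delta_n$. So the \emph{algebraic entropy} of Bellon and Viallet \cite{BV} is
\[
\cE=\lim_{n\to\infty}\frac1n\log\Delta_n\,.
\]
The \emph{Mahler entropy} \cite{H} and the \emph{Diophantine entropy} of the orbit of $(1,\dots,1)$ \cite{Ha,H} are
\[
\cE_M\coloneqq\limsup_{n\to\infty}\frac1n\log^+\mm_n\,,\qquad
\cE_D\coloneqq\limsup_{n\to\infty}\frac1n\log^+h_n\,,
\]
where $\log^+a=\log\max(a,1)$.

Hone conjectured in \cite{H} that $\cE_M=\cE$ for every cluster map. The evidence given there is of two kinds.
\begin{enumerate}
\item For the Kronecker quiver, the linear growth of the Mahler measure is computed exactly. Both entropies vanish in this case.
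\item There are exact and numerical calculations for other rank $2$ recurrences $x_{n+2}x_n=x_{n+1}^r+1$, and for the Markoff and Somos-$4$ recurrences
\begin{equation}\label{eq:examples}
x_{n+3}x_n=x_{n+1}^2+x_{n+2}^2\,,\qquad
x_{n+4}x_n=x_{n+1}x_{n+3}+x_{n+2}^2\,.
\end{equation}
\end{enumerate}
The inequality $\cE_M\leq\cE$ is elementary. The difficulty is to bound Mahler measures from below, since a polynomial with large degree and large positive coefficients, such as $(1+x)^d$, can have Mahler measure zero. We do not know of an earlier proof of the conjecture in a case of positive entropy.

Hone also formulates a variant in which a maximum is taken over all sequences of $n$ mutations. We only treat maps, and we make no claim about that variant.

\subsubsection{A counterexample}

The conjecture does not hold as stated.

\begin{thm}\label{thm_counterexample}
For every integer $c\geq3$, the map
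\[
\varphi(x_1,x_2,x_3,x_4)=\Big(x_2\,,\ \frac{x_2^c+x_4^c}{x_1}\,,\ x_4\,,\ \frac{x_2^c+x_4^c}{x_3}\Big)
\]
is a cluster map with $\mm_n=0$ for all $n$ and with $\cE=\log\frac{c+\sqrt{c^2-4}}{2}>0$.
\end{thm}

The underlying quiver is a twist in the terminology of Galashin and Pylyavskyy \cite{GP}, who study the growth of the $T$-systems attached to twists.

\subsubsection{The corrected conjecture}

In Theorem \ref{thm_counterexample}, the growth of the degrees is already visible on a grading. In general, consider the space of gradings
\[
K(B)\coloneqq\Big\{\kappa\in\R^N\ \Big|\ \sum_i\kappa_ib_{ij}=0\ \text{for all }j\Big\}\,,
\]
and write $K=K(B)$. If $x_i$ is given the weight $\kappa_i$, with $\kappa\in K$, then every cluster variable is homogeneous. The weights of $x_1(1),\dots,x_N(1)$ form a vector $R\kappa\in K$, and $R$ is a linear automorphism of $K$ preserving the lattice $K\cap\Z^N$. Let $\rho\geq1$ be the spectral radius of $R$, with $\rho\coloneqq1$ if $K=0$.

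Our main result says that $\rho$ is the only obstruction to Hone's conjecture.

\begin{thm}\label{thm_main}
For every cluster map, we have
\[
\cE=\cE_D=\max(\cE_M,\log\rho)\,.
\]
Moreover, if $\cE>\log\rho$, then $\frac1n\log\mm_n$ converges to $\cE$.
\end{thm}

The counterexample has a second special feature: its exchange matrix has proportional columns. When this does not happen, the conjecture holds whatever the value of $\rho$. Let $\delta_n$ be the largest exponent of a variable in the denominators of $x_1(n),\dots,x_N(n)$, with $\delta_n=0$ if there are no denominators.

\begin{thm}\label{thm_coprime}
Assume that none of the exchange matrices met along the mutation loop has two proportional columns. Then $\cE_M=\cE$. More precisely, there is a constant $c>0$ such that
\[
\mm_n\geq c\,\frac{(\delta_n-1)^3}{\Delta_n^2}\qquad\text{for all }n\geq0\,.
\]
\end{thm}

\subsubsection{Recurrences and mapping classes}

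Let $(a_1,\dots,a_{N-1})$ be a nonzero integer vector with $a_j=a_{N-j}$. By \cite{FM}, the recurrence
\begin{equation}\label{eq:recurrence}
x_{n+N}\,x_n=\prod_j x_{n+j}^{[a_j]_+}+\prod_j x_{n+j}^{[-a_j]_+}
\end{equation}
is the iteration of a cluster map. Following Fordy and Hone \cite{FH}, we attach to it the two polynomials $Q_\pm(z)=z^N+1-\sum_j[\pm a_j]_+z^j$.

\begin{cor}\label{cor_applications}
We have $\cE_M=\cE$ in each of the following cases:
\begin{enumerate}
\item the matrix $B$ is invertible, as for the rank $2$ recurrences;
\item $\varphi$ is the action on $\lambda$-lengths of a mapping class of a closed oriented surface with at least one puncture, and at least four punctures in genus zero;
\item $\varphi$ is a recurrence \eqref{eq:recurrence} for which $Q_+$ and $Q_-$ have no common root of modulus greater than $1$.
\end{enumerate}
For the Markoff and Somos-$4$ recurrences \eqref{eq:examples}, there is $c>0$ such that $\mm_n\geq c\,\Delta_n$ for all large $n$.
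\end{cor}

Since $\Delta_n$ grows quadratically for Somos-$4$ \cite{FH}, the last statement shows that the Mahler measures grow at least quadratically. It is therefore informative even though the entropy is zero. The algebraic entropy itself is studied for sign-stable loops by Ishibashi and Kano \cite{IK}, and for pseudo-Anosov mapping classes by Kano \cite{Ka}. No sign stability is assumed in the present paper.

\subsection{Structure of the proof: denominators and cyclotomic factors}
\label{section_structure}

\subsubsection{Multiple cyclotomic factors on a face}

If $x_k^d$ is the denominator of a cluster variable in the direction $k$, then the coefficient of $x_k^{-d}$ is divisible by $P_k^d$. The Mahler measure of a polynomial is at least that of each of its faces (see Smyth \cite{S}), but this gives nothing here, since $\mm(P_k)=0$.

We show that a multiple cyclotomic factor on a face still forces a large Mahler measure, provided that the factor does not divide the whole polynomial (Theorem \ref{thm_face}). The proof averages integrality estimates over roots of unity, with weights coming from a Vandermonde determinant. Such averages are a classical tool in the study of Lehmer's problem, see Blanksby and Montgomery \cite{BM} and Mignotte and Waldschmidt \cite{MW}.

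\subsubsection{Denominators and positivity}

To apply Theorem \ref{thm_face}, we need denominators which are almost as large as the degrees. Reading the entropy from the denominators is a standard method for recurrences, see \cite{FH}. We justify it for every cluster map by comparing the expansions of a cluster variable in two different seeds (Proposition \ref{prop_denominators}). The input is the positivity theorem, due to Lee and Schiffler \cite{LS} in the skew-symmetric case, and obtained in general by Gross, Hacking, Keel and Kontsevich \cite{GHKK} from scattering diagrams and broken lines.

\subsubsection{Cyclotomic factors of cluster variables}

A cluster variable without coefficients can be divisible by a high power of $P_k$, and this is what happens in Theorem \ref{thm_counterexample}. We prove that the orders of vanishing of the variables of a cluster along any divisor of a cluster torus form a grading, up to an error at most $1$ (Proposition \ref{prop_divisor}). This is related to the description of cluster varieties up to codimension two by Gross, Hacking and Keel \cite{GHK}, but our argument is direct and only uses the invariant volume form. It follows that cyclotomic factors can absorb only the part of the denominators which lies in $K$, and this is the origin of $\rho$ in Theorem \ref{thm_main}.

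\subsection{Plan of the paper}

Section \ref{section_mahler} contains the lower bound for Mahler measures and does not involve cluster algebras. In Section \ref{section_denominators}, we compute the growth rate of the denominators, and then of the denominators modulo gradings. In Section \ref{section_divisors}, we control the cyclotomic factors of cluster variables and deduce a lower bound for their Mahler measures. The results of the introduction are proved in Section \ref{section_end}.

\section{A lower bound for Mahler measures}
\label{section_mahler}

We state the bound in Section \ref{section_face_statement}. In Section \ref{section_averages}, we estimate some averages over roots of unity, and in Section \ref{section_face_proof}, we combine these estimates.

\subsection{Statement of the bound}
\label{section_face_statement}

The \emph{width} of a Laurent polynomial in a variable is the difference between the largest and the smallest exponent of this variable. All integrals below are taken over compact tori for the Haar probability measure. We use Jensen's formula in the following form: the Mahler measure of a one-variable Laurent polynomial is at least the logarithm of the modulus of its lowest coefficient. By induction on the number of variables, it gives $\mm(f)\geq0$ for every nonzero $f$ with integer coefficients.

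\begin{thm}\label{thm_face}
Let $f\in\Z[z^{\pm1},y_1^{\pm1},\dots,y_l^{\pm1}]$ have width $w$ in $z$, and let $f_0$ be the coefficient of the lowest power of $y_1$ in $f$. Assume that:
\begin{enumerate}
\item for every root of unity $\eta$, the Laurent polynomial $f(\eta,y)$ is nonzero;
\item $(z-\zeta)^e$ divides $f_0$, where $e\geq1$ and $\zeta^r=1$.
\end{enumerate}
Then
\[
\mm(f)\geq\frac{e^3}{108\,r\,w^2}\,.
\]
\end{thm}

The example $f=(z-1)^e(1+y_1)$ shows that (1) cannot be omitted.

It is enough to treat the case $r=1$. Indeed, define $F$ by $F(z^r,y)=\prod_{\eta^r=1}f(\eta z,y)$. Then $F$ has integer coefficients, has width $w$ in its first variable, and satisfies (1). Its lowest coefficient in $y_1$ vanishes to order at least $e$ at $1$, and $\mm(F)=r\,\mm(f)$. For the rest of Section \ref{section_mahler}, we assume that $\zeta=1$.

\subsection{Averages over roots of unity}
\label{section_averages}

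Let $p\in\C[z^{\pm1}]$ be nonzero, and let $\alpha_1,\alpha_2,\dots$ be its nonzero roots, counted with multiplicity. Set $a_i=1/\alpha_i$ if $|\alpha_i|\geq1$, and $a_i=\overline{\alpha_i}$ otherwise. Then $|a_i|\leq1$, and
\begin{equation}\label{eq:jensen}
\log|p(z)|=\mm(p)+\sum_i\log|1-a_iz|\qquad\text{for }|z|=1\,.
\end{equation}
For $n\geq1$ and $\tau\geq0$, we define
\[
U_n(p,\tau)\coloneqq\sum_i\log\big|1-\exp(-n\tau)\,a_i^n\big|\,.
\]
For a nonzero Laurent polynomial $g(z,y)$, we define $U_n(g,\tau)$ as the integral over $y$ of $U_n(g(\cdot,y),\tau)$.

\begin{lem}\label{lem_lower}
For $\tau>0$, we have $U_n(f,\tau)\geq-n\,\mm(f)-\frac12wn\tau$.
\end{lem}

\begin{proof}
By assumption (1), the product $G(y)=\prod_{\eta^n=1}f(\eta,y)$ is a nonzero Laurent polynomial, and its coefficients are integers. Summing \eqref{eq:jensen} over the $n$-th roots of unity and integrating over $y$, we get
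\[
0\leq\mm(G)=n\,\mm(f)+U_n(f,0)\,.
\]
For $|b|\leq1$ and $0<\sigma\leq1$, we have
\[
|1-\sigma b|^2-\sigma|1-b|^2=(1-\sigma)(1-\sigma|b|^2)\geq0\,.
\]
We apply this with $\sigma=\exp(-n\tau)$ and $b=a_i^n$. As there are at most $w$ roots, we obtain $U_n(f,\tau)\geq U_n(f,0)-\frac12wn\tau$.
\end{proof}

\begin{lem}\label{lem_comparison}
For $\tau>0$, we have $U_n(f,\tau)\leq U_n(f_0,\tau)+2\,\mm(f)/\tau$.
\end{lem}

\begin{proof}
Consider the real function on the unit circle
\[
H(z)=n\sum_{j\geq1}\exp(-jn\tau)\,(z^{jn}+z^{-jn})\,.
\]
It has mean zero, and $|H|\leq2n/(\exp(n\tau)-1)\leq2/\tau$. For $|a|\leq1$ and $j\geq1$, we have $\int(z^j+z^{-j})\log|1-az|\,dz=-\operatorname{Re}(a^j)/j$. Together with \eqref{eq:jensen}, this gives $U_n(p,\tau)=\int H\log|p|$ for every $p$. Therefore,
\[
U_n(f,\tau)-U_n(f_0,\tau)=\int H\psi\,,\qquad\text{where}\quad
\psi\coloneqq\int\log|f|\,dy_1-\log|f_0|\,.
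\]
Jensen's formula in $y_1$ shows that $\psi\geq0$. Moreover, $\int\psi=\mm(f)-\mm(f_0)\leq\mm(f)$. The result follows.
\end{proof}

\begin{lem}\label{lem_vandermonde}
For every integer $L\geq2$ and every $b\in\C$ with $|b|\leq1$, we have
\[
\sum_{n=1}^{L-1}\Big(1-\frac nL\Big)\log|1-b^n|\leq\frac12\log L\,.
\]
\end{lem}

\begin{proof}
For $|b|=1$, the Vandermonde determinant $\det(b^{ij})_{0\leq i,j<L}$ has modulus $\prod_n|1-b^n|^{L-n}$. By Hadamard's inequality, this is at most $L^{L/2}$. The maximum principle extends the bound on this product to $|b|\leq1$.
\end{proof}

\subsection{End of the proof of the bound}
\label{section_face_proof}

Fix an integer $L\geq2$, and set $\tau=L^{-2}$ and $c_n=1-n/L$ for $1\leq n<L$. We have
\[
\sum_nc_n=\frac{L-1}2\,,\qquad\sum_nnc_n=\frac{L^2-1}6\,.
\]
For almost every $y$, the polynomial $f_0(\cdot,y)$ has at most $w$ nonzero roots, and at least $e$ of them are equal to $1$. For $e$ of these roots, we use $1-\exp(-n\tau)\leq L\tau=1/L$. For the other roots, we use Lemma \ref{lem_vandermonde} with $b=\exp(-\tau)a_i$. This gives
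\[
\sum_nc_nU_n(f_0,\tau)\leq-e\,\frac{L-1}2\log L+\frac{w-e}2\log L=\frac{w-eL}2\log L\,.
\]
On the other hand, Lemmas \ref{lem_lower} and \ref{lem_comparison} give
\begin{align*}
\sum_nc_nU_n(f_0,\tau)
&\geq-\mm(f)\Big(\frac{L^2-1}6+(L-1)L^2\Big)-\frac{w(L^2-1)}{12L^2}\\
&\geq-L^3\,\mm(f)-\frac w{12}\,.
\end{align*}
Hence
\[
L^3\,\mm(f)\geq\frac{eL-w}2\log L-\frac w{12}\,.
\]
We choose $L=\lceil2w/e\rceil$. Since $e\leq w$, we have $2\leq L\leq3w/e$. The right-hand side is then at least $w(\frac12\log2-\frac1{12})\geq w/4$. Thus $\mm(f)\geq e^3/(108w^2)$, which proves Theorem \ref{thm_face}. \qed

\section{Denominators and degrees}
\label{section_denominators}

In Section \ref{section_background}, we list the facts on cluster algebras that we use. In Section \ref{section_growth}, we show that the denominators grow at the rate $\cE$. In Section \ref{section_modulo}, we show that this remains true modulo gradings when $\cE>\log\rho$.

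\subsection{Cluster variables and gradings}
\label{section_background}

Let $t=((x_1,\dots,x_N),B)$ be any seed, and let $x$ be a cluster variable. We write $\deg_tx$ for the degree of the Laurent expansion of $x$ in $t$, and $-d_k(x)$ for the lowest exponent of $x_k$ in this expansion. We also set $\hy_j=\prod_ix_i^{b_{ij}}$. The following results hold for all skew-symmetrizable matrices.
\begin{itemize}
\item[(C1)] The expansion of $x$ in $t$ is a Laurent polynomial with nonnegative integer coefficients \cite{FZ1}, \cite[Theorem 4.10]{GHKK}.
\item[(C2)] We have $d_k(x)\geq-1$, with equality only if $x=x_k$. If $x\neq x_k$ and some cluster contains both $x$ and $x_k$, then $d_k(x)=0$. This is due to Cao and Li \cite{CL}.
\item[(C3)] Under $\mu_k$, we have $\hy_k'=\hy_k^{-1}$ and, for $j\neq k$,
\[
\hy_j'=\hy_j\,\big(1+\hy_k^{\,\operatorname{sgn}(b_{jk})}\big)^{-b_{kj}}\,,
\]
by \cite[Proposition 3.9]{FZ4}.
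\end{itemize}
An isolated index stays isolated under mutation, so no seed has a zero column. In particular, $P_k$ is always a sum of two distinct monomials.

\begin{lem}\label{lem_divisibility}
If $d=d_k(x)>0$, then the coefficient of $x_k^{-d}$ in $x$ is divisible by $P_k^d$ in $\Z[x_i^{\pm1}\mid i\neq k]$. In particular, $x(1,\dots,1)\geq2^d$.
\end{lem}

\begin{proof}
The quotient of this coefficient by $P_k^d$ is the coefficient of $(x_k')^d$ in the expansion of $x$ in $\mu_k(t)$. Both statements follow from (C1).
\end{proof}

For $u\in\R^N$, we write
\[
M_k^\pm(u)\coloneqq\sum_i[\pm b_{ik}]_+u_i\,.
\]
If $\kappa\in K(B)$, then $M_k^+(\kappa)=M_k^-(\kappa)$. So $x_k'$ is homogeneous of weight
\begin{equation}\label{eq:grading}
\kappa_k'=M_k^\pm(\kappa)-\kappa_k\,.
\end{equation}
Set $\kappa_i'=\kappa_i$ for $i\neq k$. By (C3), all the $\hy_j'$ have weight zero, and so $\kappa'\in K(\mu_kB)$. The map $R$ is the composition of the linear maps $\kappa\mapsto\kappa'$ along the loop, followed by the relabelling.

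We use the supremum norm on $\R^N$. Since $x_i(n)$ has weight $(R^n\kappa)_i$, we have $\|R^n\kappa\|\leq N\Delta_n\|\kappa\|$. Therefore,
\begin{equation}\label{eq:rho}
\log\rho\leq\cE\,.
\end{equation}

\subsection{Growth of the denominators}
\label{section_growth}

The next lemma says that a change of seed can lower the degree of a cluster variable by more than a factor $2$ only because of its denominator.

\begin{lem}\label{lem_two_seeds}
Let $t$ and $t'$ be two seeds, with clusters $(x_i)$ and $(x_i')$, and let $x$ be a cluster variable. Set $D=\max_k[d_k(x)]_+$, computed in $t$, and $S=\max_i\deg_{t'}x_i$. Then
\[
\deg_tx\leq2\deg_{t'}x+2NSD\,.
\]
\end{lem}

\begin{proof}
For $p\in\Z_{\geq0}^N$, write $x^p=\prod_ix_i^{p_i}$. We first claim that
\begin{equation}\label{eq:monomial}
p_i\leq2\deg_{t'}(x^p)\qquad\text{for all }i\,.
\end{equation}
If the expansion of $x_i$ in $t'$ has at least two terms, then it has width at least $1$ in some variable. Widths add under products, so $x^p$ has width at least $p_i$ in this variable, and \eqref{eq:monomial} holds.

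Assume that this expansion has only one term. By Lemma \ref{lem_divisibility}, it has no denominator. As $x_i$ is not constant, (C2) shows that $x_i=x_a'$ for some $a$. By (C2) again, the lowest exponent of $x_a'$ in $x_j$ is zero for every $j\neq i$. So the lowest exponent of $x_a'$ in $x^p$ is $p_i$, and \eqref{eq:monomial} holds again.

Now write
\[
X\coloneqq x\cdot(x_1\cdots x_N)^D=\sum_{p\in\Z_{\geq0}^N}c_p\,x^p\,.
\]
By (C1), the $c_p$ are nonnegative, and every $x^p$ expands in $t'$ with nonnegative coefficients. So no cancellation occurs when the sum is expanded in $t'$. Whenever $c_p\neq0$, we therefore have
\[
\deg_{t'}(x^p)\leq\deg_{t'}X\leq\deg_{t'}x+NSD\,.
\]
The exponents of $x$ in $t$ are the numbers $p_i-D$, and we conclude by \eqref{eq:monomial}.
\end{proof}

\begin{prop}\label{prop_denominators}
If $\cE>0$, then $\frac1n\log\delta_n$ converges to $\cE$.
\end{prop}

\begin{proof}
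We have $\delta_n\leq\Delta_n$. For the lower bound, fix $0<\epsilon<1$ and set $q=\lceil\epsilon n\rceil$. The expansion of $x_i(n)$ in $t(q)$ is the same Laurent polynomial as the expansion of $x_i(n-q)$ in $t(0)$. So Lemma \ref{lem_two_seeds}, applied to $t(0)$ and $t(q)$, gives
\[
\Delta_n\leq2\Delta_{n-q}+2N\Delta_{-q}\,\delta_n\,.
\]
We have $\Delta_{-q}\leq C^q$, where $C$ is the degree of $\varphi^{-1}$ on $\mathbb P^N$. Since $\cE>0$, we also have $2\Delta_{n-q}\leq\Delta_n/2$ for large $n$. Thus $\delta_n\geq\Delta_n/(4NC^q)$, and
\[
\liminf_{n\to\infty}\frac1n\log\delta_n\geq\cE-\epsilon\log C\,.
\]
It remains to let $\epsilon$ tend to zero.
\end{proof}

\subsection{Denominators modulo gradings}
\label{section_modulo}

From now on, $d_k$ is computed in the initial seed $t(0)$. We set
\[
u^k(n)\coloneqq\big(d_k(x_i(n))\big)_{1\leq i\leq N}\in\Z^N\,,\qquad
\bar\delta_n\coloneqq\max_k\,\dist(u^k(n),K)\,.
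\]
By (C1), there is no cancellation in an exchange relation. So a mutation $\mu_j$ acts on the vector of values of $d_k$ on a cluster by the involution
\[
u_j\longmapsto\max\big(M_j^+(u),M_j^-(u)\big)-u_j\,.
\]
It follows that $u^k(n+1)=\Phi(u^k(n))$ for a piecewise linear bijection $\Phi$ of $\R^N$. Comparing with \eqref{eq:grading}, we find a constant $C\geq1$ such that
\begin{equation}\label{eq:Phi}
\Phi^{\pm1}(u+\kappa)=\Phi^{\pm1}(u)+R^{\pm1}\kappa\,,\qquad\|\Phi^{\pm1}(u)\|\leq C\|u\|
\end{equation}
for all $u\in\R^N$ and $\kappa\in K$. In particular, $\bar\delta_{n-1}\leq C\bar\delta_n$.

\begin{prop}\label{prop_modulo}
If $\cE>\log\rho$, then $\frac1n\log\bar\delta_n$ converges to $\cE$.
\end{prop}

\begin{proof}
We have $\bar\delta_n\leq\Delta_n$. Fix $0<\epsilon<1$ and set $q=\lceil\epsilon n\rceil$. For each $k$, write $u^k(n-q)=\kappa+v$, where $\kappa$ is a closest point of $K$. Then
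\[
\|\kappa\|\leq2\Delta_{n-q}\,,\qquad\|v\|\leq\bar\delta_{n-q}\leq C^q\bar\delta_n\,.
\]
By \eqref{eq:Phi}, we have $u^k(n)=R^q\kappa+\Phi^q(v)$. Hence
\[
\delta_n\leq2\|R^q\|\,\Delta_{n-q}+C^{2q}\,\bar\delta_n\,.
\]
The first term on the right is at most $\exp\big(n\cE-\epsilon n(\cE-\log\rho)+o(n)\big)$. By Proposition \ref{prop_denominators}, it is smaller than $\delta_n/2$ for large $n$. So $\bar\delta_n\geq\delta_n/(2C^{2q})$, and we conclude by letting $\epsilon$ tend to zero.
\end{proof}

\section{Cyclotomic factors of cluster variables}
\label{section_divisors}

In Section \ref{section_orders}, we follow a divisor through a sequence of mutations. In Section \ref{section_cluster_bound}, we apply Theorem \ref{thm_face} to a cluster variable, after removing its cyclotomic factors.

\subsection{Orders of vanishing along a divisor}
\label{section_orders}

We fix a seed $t_0$ and a prime divisor $Z$ of the complex torus whose coordinates are the cluster of $t_0$. We denote by $\nu$ the order of vanishing along $Z$. For any seed $t$, with cluster $(x_i)$ and matrix $B_t$, we set
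\[
\nu(t)\coloneqq(\nu(x_i))_{1\leq i\leq N}\,,\qquad
V_t\coloneqq\{j\mid\nu(1+\hy_j)>0\}\,.
\]

\begin{lem}\label{lem_volume}
For every $j\in V_t$, we have $\nu(1+\hy_j)=1$. The columns of $B_t$ indexed by $V_t$ are pairwise proportional.
\end{lem}

\begin{proof}
By \eqref{eq:exchange}, the form $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_N$ only changes sign under a mutation. So it is regular and nonzero at the generic point of $Z$. Let $\pi$ be a local equation of $Z$, and let $\mathcal L$ be the free module of $1$-forms with logarithmic poles along $Z$, at this generic point. Then $\Omega/\pi$ generates $\bigwedge^N\mathcal L$.

For every nonzero rational function $g$, we have $\dlog g\in\mathcal L$. If $\nu(1+g)=a>0$, then $\dlog g\in\pi^a\mathcal L$.

Let $J\subset V_t$ index a linearly independent set of columns of $B_t$. We complete these columns to a basis of $\Q^N$ made of integer vectors. Then $\Omega$ is a nonzero multiple of the exterior product of the logarithmic differentials of the corresponding monomials, and these monomials include the $\hy_j$ for $j\in J$. It follows that
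\[
\sum_{j\in J}\nu(1+\hy_j)\leq1\,.
\]
Since the columns are nonzero, this proves both statements.
\end{proof}

\begin{prop}\label{prop_divisor}
Let $t_0,t_1,\dots,t_p$ be a sequence of seeds in which consecutive seeds differ by a mutation or a relabelling. Then
\[
\nu(t_p)\in K(B_{t_p})+[0,1]^N\,.
\]
If none of $B_{t_1},\dots,B_{t_p}$ has two proportional columns, then $\nu(t_p)\in[0,1]^N$.
\end{prop}

\begin{proof}
We prove by induction that each seed $t$ of the sequence admits a decomposition
\begin{equation}\label{eq:decomposition}
\nu(t)=\kappa+v\,,\qquad\kappa\in K(B_t)\,,\qquad v\in[0,1]^N\,,\qquad\operatorname{supp}v\subset V_t\,.
\end{equation}
For $t_0$, we take $\kappa=v=0$. Relabellings cause no difficulty. Assume that \eqref{eq:decomposition} holds for $t$, and let $t'=\mu_k(t)$.

We first adjust the decomposition. Write $\beta_j$ for the $j$-th column of $B_t$, and $\mathbf e_j$ for the $j$-th standard basis vector. By Lemma \ref{lem_volume}, the $\beta_j$ with $j\in\operatorname{supp}v$ are pairwise proportional. Suppose that $\beta_i=-a\beta_j$, with $a>0$ and $i,j\in\operatorname{supp}v$. Skew-symmetrizability gives $s_i\mathbf e_i+as_j\mathbf e_j\in K(B_t)$. We move from $v$ to $\kappa$ the largest multiple of this vector which keeps $v$ nonnegative, and this shrinks the support of $v$. After finitely many such steps, the $\beta_j$ with $j\in\operatorname{supp}v$ are positive multiples of each other. The entries $b_{jk}$ with $j\in\operatorname{supp}v$ then all have the same sign, or are all zero.

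Let $\kappa'\in K(B_{t'})$ be given by \eqref{eq:grading}. By \eqref{eq:exchange}, we have
\begin{equation}\label{eq:nu_exchange}
\nu(x_k')=M_k^-(\nu(t))+\nu(1+\hy_k)-\nu(x_k)\,.
\end{equation}
There are two cases.

Assume first that $k\in V_t$. For $j\in V_t$, the column $\beta_k$ is proportional to $\beta_j$ and $b_{jj}=0$, so $b_{jk}=b_{kj}=0$. Thus $M_k^-(v)=0$. By Lemma \ref{lem_volume} and \eqref{eq:nu_exchange},
\[
\nu(x_k')=\kappa_k'+(1-v_k)\,.
\]
We set $v_k'=1-v_k$, and $v_j'=v_j$ for $j\neq k$. By (C3), we have $\hy_k'=\hy_k^{-1}$, and $\hy_j'=\hy_j$ for the other $j\in V_t$. So $V_t\subset V_{t'}$, and $\kappa'+v'$ is a decomposition \eqref{eq:decomposition} for $t'$.

Assume now that $k\notin V_t$. Then $v_k=0$ and $\nu(1+\hy_k)=\min(0,\nu(\hy_k))$. Equation \eqref{eq:nu_exchange} becomes
\[
\nu(x_k')=\kappa_k'+\min\big(M_k^+(v),M_k^-(v)\big)=\kappa_k'\,,
\]
where the last equality holds because the $b_{jk}$ with $j\in\operatorname{supp}v$ have the same sign. So $\nu(t')=\kappa'+v$, and it remains to check that $\operatorname{supp}v\subset V_{t'}$. Let $j\in\operatorname{supp}v$. If $b_{jk}=0$, then $\hy_j'=\hy_j$. Otherwise, $\nu(\hy_k)=\sum_ib_{ik}v_i$ is nonzero and has the sign of $b_{jk}$. By (C3), the function $\hy_j'/\hy_j$ is then equal to $1$ along $Z$. In both cases, $j\in V_{t'}$. This completes the induction.

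Under the last hypothesis of the proposition, $V_t$ has at most one element for each seed after $t_0$, and $v=0$ for $t_0$. So the adjustment is never made, and $\kappa$ remains zero.
\end{proof}

\subsection{The Mahler measure of a cluster variable}
\label{section_cluster_bound}

We return to the initial seed $t(0)$ and fix an index $k$. Write the $k$-th column of $B$ as $g\alpha$, with $g\geq1$ and $\alpha\in\Z^N$ primitive. Since $\alpha_k=0$, we can choose monomial coordinates
\[
z=\prod_ix_i^{\alpha_i}\,,\qquad y_1=x_k\,,\qquad y_2,\dots,y_{N-1}
\]
on the initial torus, such that $z,y_2,\dots,y_{N-1}$ do not involve $x_k$. This change of coordinates preserves Mahler measures. We have $P_k=M\cdot(1+z^g)$ for a monomial $M$ which does not involve $x_k$.

Let $\zeta$ be a primitive $2g$-th root of unity, so that $\zeta$ is a simple root of $1+z^g$. We consider two valuations:
\begin{itemize}
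\item $\nu_k$ is the order of vanishing along $\{z=\zeta\}$ in the torus of $t(0)$;
\item $\nu_k'$ is the order of vanishing along $\{z=\zeta\}$ in the torus of $\mu_k(t(0))$, whose coordinates are $z,x_k',y_2,\dots,y_{N-1}$.
\end{itemize}
For a cluster variable $x$, we define
\begin{equation}\label{eq:residual}
e_k(x)\coloneqq d_k(x)+\nu_k'(x)-\nu_k(x)\,.
\end{equation}

\begin{prop}\label{prop_cluster_bound}
There is a constant $c>0$, depending only on $B$, such that for every cluster variable $x$ and every $k$, we have $e_k(x)\geq0$ and
\[
\mm(x)\geq c\,\frac{e_k(x)^3}{(\deg x)^2}\,.
\]
\end{prop}

\begin{proof}
Write $x=\Gamma(z)f$, where $\Gamma$ is the product of all the cyclotomic polynomials in $z$ which divide $x$, taken with multiplicity. Then $f$ has integer coefficients and $\mm(f)=\mm(x)$. Moreover, $f$ satisfies assumption (1) of Theorem \ref{thm_face}: if $f(\eta,y)=0$, then the minimal polynomial of $\eta$ divides $f$. In particular, $\nu_k(f)=0$, and so $\nu_k'(\Gamma)=\nu_k(\Gamma)=\nu_k(x)$. With $d=d_k(x)$, we obtain
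\[
e_k(x)=d+\nu_k'(f)\,.
\]

We expand $f=\sum_{i\geq-d}g_i\,x_k^i$, where the $g_i$ do not involve $x_k$ and $g_{-d}\neq0$. In the adjacent seed, this reads
\[
f=\sum_{i\geq-d}g_i\,M^i(1+z^g)^i\,(x_k')^{-i}\,.
\]
The powers of $x_k'$ are distinct, so $\nu_k'(f)=\min_i(i+\nu_k(g_i))$. It follows that
\[
0\leq e_k(x)\leq\nu_k(g_{-d})\,.
\]
Thus $(z-\zeta)^{e_k(x)}$ divides the lowest coefficient of $f$ in $y_1$. If $e_k(x)\geq1$, we apply Theorem \ref{thm_face} with $r=2g$. The width of $f$ in $z$ is at most that of $x$, which is bounded by $\deg x$ times a constant depending only on the chosen coordinates. If $e_k(x)=0$, the bound is just $\mm(x)\geq0$.
\end{proof}

\section{Comparison of the entropies}
\label{section_end}

We prove Theorem \ref{thm_counterexample} in Section \ref{section_counterexample}, Theorems \ref{thm_main} and \ref{thm_coprime} in Section \ref{section_end_main}, and Corollary \ref{cor_applications} in Section \ref{section_applications}.

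\subsection{The counterexample}
\label{section_counterexample}

Let $B$ be the skew-symmetric $4\times4$ matrix with
\[
b_{12}=b_{23}=b_{34}=b_{41}=c\,,\qquad b_{13}=b_{24}=0\,.
\]
We have $P_1=P_3=x_2^c+x_4^c$. The mutations $\mu_1$ and $\mu_3$ change $b_{24}$ by $-c^2$ and $c^2$ respectively, so $\mu_3\mu_1B=-B$. The relabelling $(1\,2)(3\,4)$ takes $-B$ back to $B$. The cluster map of this loop is the map $\varphi$ of Theorem \ref{thm_counterexample}.

The components of $\varphi^n$ are $(p_n,p_{n+1},q_n,q_{n+1})$, where $(p_0,p_1,q_0,q_1)=(x_1,x_2,x_3,x_4)$ and
\[
p_{n+1}p_{n-1}=q_{n+1}q_{n-1}=p_n^c+q_n^c\,.
\]
Hence $p_{n+1}/q_{n+1}=q_{n-1}/p_{n-1}$, and $q_n/p_n$ is always one of the four monomials $(x_1/x_3)^{\pm1}$, $(x_2/x_4)^{\pm1}$. We can write
\begin{equation}\label{eq:twist}
p_{n+1}p_{n-1}=p_n^c\,\big(1+(q_n/p_n)^c\big)\,.
\end{equation}
By induction, $p_n$ and $q_n$ are products of powers of the variables and of the binomials $x_1^c+x_3^c$ and $x_2^c+x_4^c$. All these factors have Mahler measure zero, so $\mm_n=0$.

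Let $\lambda=(c+\sqrt{c^2-4})/2$. By \eqref{eq:twist}, the exponent $\ell_n$ of each of these factors in $p_n$ satisfies $\ell_{n+1}+\ell_{n-1}=c\ell_n+O(1)$. So $\Delta_n=O(\lambda^n)$. On the other hand, $p_n$ is homogeneous of total degree $\sigma_n$, where $\sigma_0=\sigma_1=1$ and $\sigma_{n+1}+\sigma_{n-1}=c\sigma_n$. This sequence is asymptotic to a positive multiple of $\lambda^n$, and $4\Delta_n\geq\sigma_n$. Therefore $\cE=\log\lambda$, which proves Theorem \ref{thm_counterexample}. \qed

In this example, $K=\{\kappa\mid\kappa_1=\kappa_3,\ \kappa_2=\kappa_4\}$ and $\rho=\lambda$, in agreement with Theorem \ref{thm_main}.

\subsection{End of the proof of the main theorems}
\label{section_end_main}

We start with the elementary inequalities. The use of positivity to compare Mahler measures with values at $(1,\dots,1)$ goes back to \cite{H}.

\begin{lem}\label{lem_upper}
We have $\cE_M\leq\cE_D=\cE$.
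\end{lem}

\begin{proof}
By (C1), the modulus of a cluster variable on the compact torus is at most its value at $(1,\dots,1)$. So $\mm_n\leq h_n$ and $\cE_M\leq\cE_D$.

Fix $j\geq1$. We expand $x_i(n+j)$ in the seed $t(n)$ and evaluate at $x_1=\dots=x_N=1$. The variables of $t(n)$ take values between $1$ and $\exp(h_n)$, and the coefficients of the expansion have sum at most $\exp(h_j)$. Thus
\[
h_{n+j}\leq h_j+N\Delta_j\,h_n\,.
\]
It follows that $\cE_D\leq\frac1j\log(N\Delta_j)$ for every $j$, and so $\cE_D\leq\cE$. If $\cE=0$, this is an equality. If $\cE>0$, then Lemma \ref{lem_divisibility} gives $h_n\geq\delta_n\log2$, and $\cE_D\geq\cE$ by Proposition \ref{prop_denominators}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_upper} and \eqref{eq:rho}, we have
\[
\max(\cE_M,\log\rho)\leq\cE_D=\cE\,.
\]
It remains to show that $\liminf\frac1n\log\mm_n\geq\cE$ when $\cE>\log\rho$.

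Given $n$, choose $k$ such that $\dist(u^k(n),K)=\bar\delta_n$. By \eqref{eq:residual}, the vector $\mathbf e=(e_k(x_i(n)))_i$ is equal to
\[
\mathbf e=u^k(n)+\nu_k'(t(n))-\nu_k(t(n))\,.
\]
We apply Proposition \ref{prop_divisor} to $\nu_k$, along the path from $t(0)$ to $t(n)$. We also apply it to $\nu_k'$, along the same path preceded by the mutation from $\mu_k(t(0))$ to $t(0)$. This shows that $\nu_k(t(n))$ and $\nu_k'(t(n))$ are both at distance at most $1$ from $K$. Therefore,
\[
\|\mathbf e\|\geq\dist(\mathbf e,K)\geq\bar\delta_n-2\,.
\]
The entries of $\mathbf e$ are nonnegative by Proposition \ref{prop_cluster_bound}, so one of them is at least $\bar\delta_n-2$. The same proposition then gives
\[
\mm_n\geq c\,\frac{(\bar\delta_n-2)^3}{\Delta_n^2}\,.
\]
By Proposition \ref{prop_modulo}, the right-hand side is $\exp(3n\cE-2n\cE+o(n))$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coprime}]
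On the two paths used in the previous proof, the seeds after the first one have the exchange matrices of the loop, up to sign and relabelling. So the second part of Proposition \ref{prop_divisor} applies, and $\nu_k(x_i(n))$ and $\nu_k'(x_i(n))$ lie in $[0,1]$. Hence
\[
e_k(x_i(n))\geq d_k(x_i(n))-1
\]
for all $i$ and $k$. Proposition \ref{prop_cluster_bound} gives $\mm_n\geq c(\delta_n-1)^3/\Delta_n^2$. If $\cE>0$, then Proposition \ref{prop_denominators} shows that $\cE_M\geq\cE$. This inequality is trivial if $\cE=0$. The opposite inequality is in Lemma \ref{lem_upper}.
\end{proof}

\subsection{Recurrences and mapping classes}
\label{section_applications}

We finally prove Corollary \ref{cor_applications}. In each of the cases (1)--(3), we check that $\rho=1$, and then $\cE_M=\cE$ by Theorem \ref{thm_main}.

In case (1), we have $K=0$.

In case (2), let $B$ be the matrix of an ideal triangulation without self-folded triangles. Each puncture defines a grading, for which the weight of the $\lambda$-length of an arc is its number of ends at this puncture. These gradings are linearly independent, as one sees by looking at the three sides of each triangle. The corank of $B$ is the number of punctures \cite[Theorem 14.3]{FST}, so they form a basis of $K$. The map $R$ permutes this basis, and so $\rho=1$.

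In case (3), let $\kappa\in K$ and let $\kappa_n$ be the weight of $x_n$. Both monomials on the right of \eqref{eq:recurrence} have weight $\kappa_{n+N}+\kappa_n$, and $R$ acts by the shift of $n$. So $Q_+(R)=Q_-(R)=0$. Every eigenvalue of $R$ is a common root of $Q_+$ and $Q_-$, and again $\rho=1$.

The recurrences \eqref{eq:examples} come from loops made of one mutation and a cyclic relabelling, for the matrices
\[
\begin{pmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&-1&2&-1\\1&0&-3&2\\-2&3&0&-1\\1&-2&1&0\end{pmatrix}\,.
\]
All their off-diagonal entries are nonzero. So no two columns are proportional, and Theorem \ref{thm_coprime} applies. In both cases, every $x_i(n)$ is homogeneous of total degree $1$, which gives $\Delta_n\leq1+N\delta_n$. Since $\Delta_n$ tends to infinity, the bound of Theorem \ref{thm_coprime} becomes $\mm_n\geq c'\Delta_n$ for some $c'>0$ and all large $n$. \qed

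\end{document}
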